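\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Let}{\coloneqq}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\main}{\mathit{main}}

\begin{document}

\title{Inter-procedural Herbrand Equalities for Arbitrary Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{static analysis, inter-procedural program analysis, Herbrand equalities, Weyl algebra}

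\begin{abstract}
We show that the valid Herbrand equalities of a recursive program with global and local variables can be computed, without any restriction on assignments, operators or control structure. Previously this was known when every right-hand side depends on at most one variable, and the general case was open. We represent procedure summaries by two-sided linear equations over the skew field of fractions of a Weyl algebra, where every system of such equations is finitely generated. The method also decides all positive Boolean combinations of equalities. For linearly recursive programs, again with arbitrary assignments, we show that a given equality can be verified in deterministic polynomial time.
\end{abstract}

\maketitle

\noindent
Which equalities between the variables of a recursive program hold no matter what its operators mean? These are the \emph{Herbrand} equalities. They hold because both sides are assembled from the same inputs by the same operator applications, so a compiler may rely on them for any implementation of the operators. As is customary, branching is treated as non-deterministic. For programs without procedures, all valid Herbrand equalities can be computed~\cite{Kildall73,SKR90}, and those of polynomial size in polynomial time~\cite{GN04sas}. Positive Boolean combinations of equalities are decidable as well~\cite{MRS05}.

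With recursive procedures, complete analyses have been available only under restrictions. M\"uller-Olm, Seidl and Steffen~\cite{MSS05} either confine the invariants to constants or require functions to be free of side effects. Gulwani and Tiwari~\cite{GT07} treat unary operators by means of word equations. Godoy and Tiwari~\cite{GT09} restrict the shape of loops and recursion. The closest work is by Schulze Frielinghaus, Petter and Seidl~\cite{SPS17}. They infer all valid Herbrand equalities provided that each right-hand side contains at most one variable, possibly several times. Thus $\x\Let f(\y,\y)$ is admitted, whereas $\x\Let f(\x,\y)$ is not. They leave open whether this hypothesis can be dropped.

Our main result, Theorem~\ref{t:main}, is that it can: \emph{all} inter-procedurally valid Herbrand equalities can be inferred for \emph{all} programs. Moreover, validity of positive Boolean combinations of equalities is decidable (Theorem~\ref{t:boolean}).

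The analysis of~\cite{SPS17} factorizes values into unary patterns and then computes in a free monoid. Once an assignment combines two variables, values no longer have this form. We instead replace a term by the sum of its paths, which is a polynomial in non-commuting letters. This is the symbolic version of the linear interpretations of Gulwani and Necula~\cite{GN04popl}. Every run then acts as a matrix $W$, as in the affine analysis of M\"uller-Olm and Seidl~\cite{MS04}. Their dimension argument, however, needs commuting coefficients. In our case a calling context imposes an equation $\sum_{i,j}a_iW_{ij}b_j=0$ on the callee, with coefficients on \emph{both} sides of the unknowns. We overcome this difficulty by three observations:
\begin{itemize}
\item By a theorem of Makar-Limanov~\cite{ML83}, non-commutative polynomials embed into the skew field of fractions of the Weyl algebra.
\item Over this particular skew field, every system of two-sided linear equations is finitely generated. Hence every procedure has a finite summary.
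\item Every equation valid for the sequential composition of two sets of runs follows formally from the equations valid for the two sets.
\end{itemize}
Together they show that every valid equality has a finite inductive proof, so that one may search for a proof and for a counterexample simultaneously. Seidl, Maneth and Kemper~\cite{SMK18} use such a double search with commutative polynomial ideals. Skew fields were applied to multitape automata by Harju and Karhum\"aki~\cite{HK91}, where one-sided linear algebra suffices, and skew polynomials to register automata by Barloy and Clemente~\cite{BC21}.

We obtain no complexity bound for the general algorithm. For \emph{linearly recursive} programs, where each activation of a procedure performs at most one call, we prove that an invalid equality is refuted by a run of polynomial length. Combined with a recent construction from identity testing~\cite{OpenAI26,BLMSSS26}, this gives a deterministic polynomial-time test (Theorem~\ref{t:ptime}). The polynomial bounds of~\cite{SPS17} are incomparable, since they allow arbitrary recursion but only one variable per right-hand side.

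Section~\ref{s:programs} fixes the program model. Section~\ref{s:linearization} translates programs into grammars of matrices. Section~\ref{s:skew} develops the algebra and decides whether such a grammar generates zero matrices only. Section~\ref{s:general} derives the main result, and Section~\ref{s:complexity} treats linear recursion. Appendix~\ref{a:guards} shows that decidability is lost when guards are added to the model.

\section{Programs}\label{s:programs}

We use the model of~\cite{SPS17}, including its extension by local variables. Let $\Omega$ be a finite ranked alphabet containing a constant $a$. Let $\X=\{\x_1,\dots,\x_n\}$ be the set of program variables, each of which is either \emph{global} or \emph{local}. We write $\T_\Omega$ for the ground terms and $\T_\Omega(\X)$ for the terms with variables. A \emph{state} is a map $\sigma\colon\X\to\T_\Omega$, extended homomorphically to $\T_\Omega(\X)$.

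A program is a finite set of procedures, one of which is $\main$. A procedure $p$ is a finite control flow graph with start point $s_p$ and return point $r_p$. Each edge $(u,s,v)$ carries a statement $s$ of one of the forms
\[
\x\Let t\quad(t\in\T_\Omega(\X)\text{ arbitrary}),\qquad\qquad \x\Let{?},\qquad\qquad p().
\]
The second statement assigns an arbitrary ground term. Execution begins at $s_\main$ in an arbitrary state. A called procedure receives the current globals and starts with arbitrary values of the locals. On return, the locals of the caller are restored. Value parameters and results can be passed through globals.

A state $\sigma$ satisfies $t\doteq t'$ if $\sigma(t)=\sigma(t')$. An assertion is \emph{valid} at a program point $v$ if every state reaching $v$ satisfies it. Whether $v$ is reachable at all is an instance of context-free emptiness, and hence decidable.

\begin{example}\label{e:prog}
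The following program has four global variables.
\[
\begin{array}{ll}
\main() & \{\;\x'\Let\x;\;\y'\Let\y;\;p();\;\}\\[.5ex]
p() & \{\;\textsf{if}\;(*)\;\{\;\x\Let f(\x,\y);\;\y\Let f(\y,\x);\;p();\\
    & \phantom{\{\;\textsf{if}\;(*)\;\{\;}\x'\Let f(\x',\y');\;\y'\Let f(\y',\x');\;p();\;\}\;\}
\end{array}
\]
A terminating call of $p$ updates the primed pair as often as the unprimed pair. Therefore $\x\doteq\x'$ and $\y\doteq\y'$ are valid at the end of $\main$. None of the assignments of $p$ meets the restriction of~\cite{SPS17}.\qed
\end{example}

It is convenient to get rid of arbitrary values. A \emph{plain} program contains no statement $\x\Let{?}$ and is executed with two changes. It starts in the state $\sigma_0$ which maps all variables to $a$, and a callee starts with copies of the locals of its caller. The locals of the caller are still restored on return.

\begin{lemma}\label{l:plain}
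For every program and every $k\ge1$ one can construct a plain program, containing all the original program points, such that for each original point $v$:
\begin{enumerate}
\item every state reaching $v$ in the plain program reaches $v$ in the original program;
\item the same disjunctions of $k$ equalities are valid at $v$ in both programs.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each procedure a new start point, connected to the old one by assignments $\x\Let{?}$ for all locals $\x$. Add a new main procedure which executes $\x\Let{?}$ for all variables and then calls the old one. Now the initial state and the values of locals at procedure entry are irrelevant. Choose a set $\Gamma$ of $k+1$ ground terms, or $\Gamma=\T_\Omega$ if there are fewer. Replace every edge $\x\Let{?}$ by parallel edges $\x\Let t$ for $t\in\Gamma$. This gives~(1), and also~(2) if $\Gamma=\T_\Omega$.

Otherwise, consider a run before the replacement whose final state violates $k$ given equalities. Single out one execution of a statement $\x\Let{?}$. Treat the value chosen there as an unknown $\bullet$, keeping the path and all other choices fixed. Each of the $k$ equalities becomes an equation between two terms over $\Omega\cup\{\bullet\}$, and these terms are distinct because the equality is violated. Such an equation has at most one ground solution: at a topmost position where the terms disagree, either two operators clash, or $\bullet$ is equated with a different term, which then must be ground. So some value in $\Gamma$ still violates all $k$ equalities. Treating the choices one after another yields a violating run of the plain program.
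\end{proof}

\section{Linearization of Terms}\label{s:linearization}

Let $\Sigma$ consist of letters $f_0,f_1,\dots,f_m$ for each $f\in\Omega$ of rank $m$. Let $\A=\Q\langle\Sigma\rangle$ be the free algebra, whose elements are the finite rational linear combinations of words over $\Sigma$. Its unit is the empty word $\epsilon$. The \emph{left quotient} by a letter $y$ is the linear map which sends $yw$ to $w$ and all other words to $0$. We encode ground terms by
\[
[f(t_1,\dots,t_m)] \;=\; f_0+f_1[t_1]+\dots+f_m[t_m].
\]

\begin{lemma}\label{l:injective}
If $[t]=[t']$ for ground terms $t,t'$, then $t=t'$.
\end{lemma}

\begin{proof}
For $t=f(t_1,\dots,t_m)$, the only word of length one in $[t]$ is $f_0$. For $i\geq 1$, the left quotient of $[t]$ by $f_i$ is $[t_i]$. The claim follows by induction.
\end{proof}

Index rows and columns by $0,\dots,n$. A state $\sigma$ is encoded by the column
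$\vec\sigma=(1,[\sigma(\x_1)],\dots,[\sigma(\x_n)])^\top$.
With the unit rows $\mathbf{e}_0,\dots,\mathbf{e}_n$, a term $t\in\T_\Omega(\X)$ is encoded by the row $\langle t\rangle$, where
\[
\langle\x_i\rangle=\mathbf{e}_i,\qquad
\langle f(t_1,\dots,t_m)\rangle=f_0\,\mathbf{e}_0+f_1\langle t_1\rangle+\dots+f_m\langle t_m\rangle .
\]
Then $[\sigma(t)]=\langle t\rangle\vec\sigma$. Thus an assignment $s=(\x_i\Let t)$ multiplies $\vec\sigma$ from the left by the matrix $M_s$ obtained from the identity matrix $I$ by replacing row $i$ with $\langle t\rangle$.

Let $E_{ij}$ denote the matrix units, and let $G$ be the sum of $E_{00}$ and all $E_{ii}$ with $\x_i$ global. If a run through a procedure body acts as the matrix $W$, then the corresponding call acts as
\[
\HH(W)\;=\;GW+\sum_{\x_i\text{ local}}E_{i0}\,W\,E_{0i}.
\]
Indeed, row $0$ of every matrix built in this way is $\mathbf{e}_0$. Hence $W_{00}=1$, and the summand for $\x_i$ equals $E_{ii}$, which restores $\x_i$.

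\begin{example}
Let $W$ be the matrix of a terminating run of $p$ in Example~\ref{e:prog}. Its diagonal blocks $U$ for $(\x,\y)$ and $U'$ for $(\x',\y')$ are the same power of
\[
T=\begin{pmatrix}f_1&f_2\\ f_2f_1&f_1+f_2f_2\end{pmatrix}.
\]
So all these runs satisfy $U=U'$ and $TU=UT$. The second equation has coefficients on both sides. It is what allows $U=U'$ to be carried through a recursive call which is preceded by one update and followed by the other.\qed
\end{example}

A \emph{matrix grammar} of dimension $d$ over a ring has finitely many nonterminals, among them a start symbol $N_0$, and finitely many rules of the forms
\[
N\to C,\qquad\qquad N\to\textstyle\sum_j P_j\,N'\,Q_j,\qquad\qquad N\to N'N''.
\]
Here $C,P_j,Q_j$ are $d\times d$ matrices and the sum is finite. We speak of \emph{constant}, \emph{linear} and \emph{product} rules. The languages $L(N)$ are the least sets of matrices such that, according to the form of the rule, $L(N)$ contains $C$, or $\sum_jP_jWQ_j$ for all $W\in L(N')$, or $WW'$ for all $W\in L(N')$ and $W'\in L(N'')$. The grammar is \emph{zero} if $L(N_0)\subseteq\{0\}$.

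With a plain program we associate the following rules over $\A$, together with the rule $R_{s_\main}\to I$:
\begin{equation}\label{eq:grammar}
\begin{array}{lll@{\qquad}l}
S_{s_p}\to I, & H_p\to\HH(S_{r_p}) & & \text{for each procedure }p,\\
S_v\to M_sS_u, & R_v\to M_sR_u & & \text{for each assignment edge }(u,s,v),\\
S_v\to H_pS_u, & R_v\to H_pR_u, & R_{s_p}\to R_u & \text{for each call edge }(u,p(),v).
\end{array}
\end{equation}

\begin{lemma}\label{l:grammar}
For every point $v$ of a plain program,
$\{\vec\sigma\mid\sigma\text{ reaches }v\}=\{W\vec\sigma_0\mid W\in L(R_v)\}$.
\end{lemma}

\begin{proof}
Consider a run from the start of a procedure to its point $v$ in which all calls have returned. It is empty, or ends with an assignment, or ends with a completed call. These cases are the rules for $S_v$. By induction on runs and on derivations, $L(S_v)$ is therefore the set of matrices of such runs, and $L(H_p)$ is the set of matrices of completed calls of $p$. A run from the program start may in addition end by entering a procedure, which leaves the state unchanged. This gives the rules for $R_v$.
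\end{proof}

For an equality $t\doteq t'$, let $P_{t,t'}$ be the matrix whose row $0$ is $\langle t\rangle-\langle t'\rangle$, and let $Q_0$ be the matrix whose column $0$ is $\vec\sigma_0$. All their other entries are zero. If $\vec\sigma=W\vec\sigma_0$, then
\begin{equation}\label{eq:test}
P_{t,t'}\,W\,Q_0=\bigl([\sigma(t)]-[\sigma(t')]\bigr)E_{00}.
\end{equation}
Hence $t\doteq t'$ is valid at $v$ iff the grammar with the start rule $N_0\to P_{t,t'}R_vQ_0$ is zero.

\section{Equalities over a Skew Field}\label{s:skew}

The Weyl algebra $\W_k$ is the $\Q$-algebra generated by $z_1,\dots,z_k,\partial_1,\dots,\partial_k$, where $\partial_iz_i-z_i\partial_i=1$ and all other pairs of generators commute. We use the following standard facts~\cite[Chapters 1 and 2]{MR01}.
\begin{description}
\item[Noetherianity] $\W_k$ is a left and right Noetherian domain.
\item[Fractions] Every left and right Noetherian domain has a skew field of fractions. Finitely many of its elements always have a common left denominator and a common right denominator.
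\item[Tensor products] $\W_k^{\mathrm{op}}\cong\W_k$ via $z_i\mapsto z_i$, $\partial_i\mapsto-\partial_i$. Hence $\W_k\otimes_\Q\W_k^{\mathrm{op}}\cong\W_{2k}$.
\end{description}
Let $\D_k$ be the skew field of fractions of $\W_k$. Arithmetic and equality in $\D_k$ are computable. Indeed, elements of $\W_k$ have computable normal forms, and calculating with fractions only requires common multiples, which exist and can be found by search.

\subsection{Embedding the Free Algebra}

Makar-Limanov~\cite{ML83} discovered that $\D_1$ contains free algebras. We include a short proof based on the classical argument for the independence of hyperlogarithms (see~\cite{DDMS11}), since the same lemma is needed again in Section~\ref{s:complexity}.

Write $\Sigma=\{y_1,\dots,y_\gamma\}$, and let $\A(z)\supseteq\A$ be the $\Q(z)$-vector space with basis $\Sigma^*$. With $c'$ denoting the derivative of $c\in\Q(z)$, define on $\A(z)$
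\[
\nabla\Bigl(\sum_w c_w\,w\Bigr)=\sum_w\Bigl(c_w'+\sum_{i=1}^\gamma\frac{c_{y_iw}}{z-i}\Bigr)\,w .
\]

\begin{lemma}\label{l:nabla}
Every non-zero $\Q(z)$-subspace of $\A(z)$ which is closed under $\nabla$ contains $\epsilon$.
\end{lemma}

\begin{proof}
Order words by length and then lexicographically. Choose a non-zero element $h=\sum_wc_ww$ of the subspace whose greatest word $u$ is as small as possible, and scale it so that $c_u=1$. For $|w|\ge|u|$, the coefficient of $w$ in $\nabla h$ is $c_w'$. It vanishes for $w\ge u$, so $\nabla h=0$ by minimality. In particular, $c_w$ is constant whenever $|w|=|u|$.

Suppose that $u=y_jv$. Then $c_v'=-\sum_ic_{y_iv}/(z-i)$ has residue $-1$ at $z=j$. This is impossible for the derivative of a rational function. Hence $u=\epsilon$ and $h=\epsilon$.
\end{proof}

\begin{lemma}\label{l:embed}
There are computable injective $\Q$-algebra homomorphisms $\iota_1,\dots,\iota_k\colon\A\to\D_k$ such that the images of $\iota_i$ and $\iota_j$ commute elementwise for $i\ne j$.
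\end{lemma}

\begin{proof}
The pairs $(z_j,\partial_j)$ generate commuting copies of $\D_1$ in $\D_k$, so it suffices to treat $k=1$. Put $\iota(y_i)=\partial^{-1}(z-i)^{-1}$. Let $B=\Q(z)[\partial]\subseteq\D_1$, and consider the map
\[
\varphi\colon\A(z)\to\D_1/B\partial,\qquad \textstyle\sum_wc_ww\mapsto\sum_wc_w\,\iota(w)+B\partial,
\]
whose target is a left $B$-module. We have $\partial c=c'+c\partial$ for $c\in\Q(z)$. Also $\partial\,\iota(y_iw)=(z-i)^{-1}\iota(w)$ and $\partial\,\iota(\epsilon)\in B\partial$. Therefore $\varphi(\nabla h)=\partial\varphi(h)$, and the kernel of $\varphi$ is a $\Q(z)$-subspace closed under $\nabla$. It does not contain $\epsilon$, because $1\notin B\partial$. By Lemma~\ref{l:nabla} it is zero, so $\iota$ is injective.
\end{proof}

\subsection{Compactness and Composition}

Fix $\D=\D_k$ and a dimension $d$. Let $Y$ and $Z$ be $d\times d$ matrices of unknowns. A \emph{linear form} is a finite sum of expressions $b\,Y_{ij}\,c$ with $b,c\in\D$. Formally, it is an element of
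\[
F=(\D\otimes_\Q\D)^{d\times d}.
\]
Multiplication from the left and from the right makes $F$ a $\D$-bimodule. We write $(E)$ for the sub-bimodule generated by $E\subseteq F$. A form $e$ can be evaluated at a matrix $W\in\D^{d\times d}$. For a set $L$ of matrices,
\[
\Ann(L)=\{e\in F\mid e(W)=0\text{ for all }W\in L\}
\]
is a sub-bimodule. The next lemma says that $\D\otimes_\Q\D^{\mathrm{op}}$ is Noetherian. This is known in ring theory (cf.~\cite{RSW79}), and it is the reason for our choice of skew field.

\begin{lemma}[Compactness]\label{l:compact}
Every sub-bimodule of $F$ is finitely generated.
\end{lemma}

\begin{proof}
Let $F_0\subseteq F$ consist of the forms which can be written with all coefficients in $\W_k$. It is a free module of rank $d^2$ over the Noetherian ring $\W_k\otimes_\Q\W_k^{\mathrm{op}}$. For a sub-bimodule $J$ of $F$, the submodule $J\cap F_0$ therefore has a finite generating set $E$. Let $e\in J$. Clearing the denominators of the left coefficients from the left, and those of the right coefficients from the right, gives non-zero $b,c\in\W_k$ with $bec\in J\cap F_0$. Thus $e=b^{-1}(bec)c^{-1}\in(E)$.
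\end{proof}

A \emph{bilinear form} is a finite sum of expressions $b\,Y_{ij}\,b'\,Z_{i'j'}\,b''$, i.e., an element of
\[
F\otimes_\D F=(\D\otimes_\Q\D\otimes_\Q\D)^{d^4}.
\]
Every bilinear form is a sum of products $f(Y)g(Z)$ of linear forms.

\begin{lemma}[Composition]\label{l:split}
Let $L,L'\subseteq\D^{d\times d}$, and let $h$ be a bilinear form with $h(W,W')=0$ for all $W\in L$ and $W'\in L'$. Then $h$ is a finite sum of products $f(Y)g(Z)$, in each of which $f\in\Ann(L)$ or $g\in\Ann(L')$.
\end{lemma}

\begin{proof}
Call such products admissible. Write $h=h_0+\sum_{j=1}^mf_j(Y)g_j(Z)$, where $h_0$ is a sum of admissible products and $m$ is minimal. Since $h$ and $h_0$ vanish on $L\times L'$, so does the remaining sum.

Suppose that $m>0$. By minimality, there is $W\in L$ with $f_m(W)\ne0$. Put $c_j=f_m(W)^{-1}f_j(W)$ and $g=\sum_jc_jg_j$. Then $g\in\Ann(L')$ and $c_m=1$. Consequently,
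\[
\sum_{j=1}^mf_j(Y)g_j(Z)=f_m(Y)g(Z)+\sum_{j=1}^{m-1}\bigl(f_j(Y)-f_m(Y)c_j\bigr)g_j(Z).
\]
The first product on the right is admissible, contradicting the minimality of $m$.
\end{proof}

\subsection{Deciding Zeroness}

A \emph{certificate} for a matrix grammar over $\D$ assigns a finite set $E_N\subseteq F$ to each nonterminal $N$ such that:
\begin{enumerate}
\item[(C1)] $e(C)=0$ for every rule $N\to C$ and every $e\in E_N$;
\item[(C2)] $e(\sum_jP_jYQ_j)\in(E_{N'})$ for every rule $N\to\sum_jP_jN'Q_j$ and every $e\in E_N$;
\item[(C3)] for every rule $N\to N'N''$ and every $e\in E_N$, the bilinear form $e(YZ)$ is a sum of products $f(Y)g(Z)$, in each of which $f\in(E_{N'})$ or $g\in(E_{N''})$;
\item[(C4)] $Y_{ij}\in(E_{N_0})$ for all $i,j$.
\end{enumerate}

\begin{theorem}\label{t:zero}
A matrix grammar over $\D_k$ is zero iff it has a certificate. It is decidable whether this is the case.
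\end{theorem}

\begin{proof}
Given a certificate, (C1)--(C3) show by induction on derivations that all forms of $E_N$, and hence of $(E_N)$, vanish at every matrix derived from $N$. By (C4), the grammar is zero.

Conversely, let the grammar be zero. By Lemma~\ref{l:compact}, there are finite sets $E_N$ with $(E_N)=\Ann(L(N))$. Conditions (C1) and (C4) are immediate. The form in (C2) vanishes on $L(N')$, so it lies in $(E_{N'})$. The form in (C3) vanishes on $L(N')\times L(N'')$, so Lemma~\ref{l:split} provides the required sum.

The existence of a certificate is semi-decidable. To see this, enumerate the sets $E_N$ together with explicit sums witnessing (C2)--(C4). It then remains to verify finitely many identities in $\D$ and in its second and third tensor powers over $\Q$. Such a tensor is zero iff its factors can be written as rational combinations of some finite list of elements of $\D$ in such a way that all coefficients cancel after multilinear expansion. (For necessity, take a basis of the span of the factors.) The list and the combinations can be enumerated too, and checked by computing in $\D$.

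The existence of a non-zero matrix in $L(N_0)$ is semi-decidable by enumerating derivations. Exactly one of the two searches succeeds.
\end{proof}

\section{Unrestricted Programs}\label{s:general}

For a single equality, Theorem~\ref{t:zero} can be applied to the image under $\iota_1$ of the grammar of Section~\ref{s:linearization}. Disjunctions are handled by the commuting copies of $\A$.

\begin{theorem}\label{t:boolean}
Given a program, a program point $v$ and a positive Boolean combination of Herbrand equalities, it is decidable whether this combination is valid at $v$.
\end{theorem}

\begin{proof}
Passing to conjunctive normal form, it suffices to consider a disjunction $\bigvee_{i=1}^kt_i\doteq t_i'$. By Lemma~\ref{l:plain}, we may assume that the program is plain. For matrices $W_1,\dots,W_k$ over $\A$ of dimension $n+1$, let
\[
\kappa(W_1,\dots,W_k)=\iota_1(W_1)\otimes\dots\otimes\iota_k(W_k)
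\]
be their Kronecker product over $\D_k$, and abbreviate $\kappa(W)=\kappa(W,\dots,W)$. The map $\kappa$ is additive in each argument. Since the images of the $\iota_i$ commute,
\[
\kappa(W_1,\dots,W_k)\,\kappa(W_1',\dots,W_k')=\kappa(W_1W_1',\dots,W_kW_k').
\]
In the grammar associated with the program, keep the product rules, replace each constant $C$ by $\kappa(C)$, and replace each linear rule $N\to\sum_jP_jN'Q_j$ by
\[
N\to\sum_{j_1,\dots,j_k}\kappa(P_{j_1},\dots,P_{j_k})\;N'\;\kappa(Q_{j_1},\dots,Q_{j_k}).
\]
By induction on derivations, the new language of each nonterminal is the image of the old one under $W\mapsto\kappa(W)$. Add the start rule
\[
N_0\to\kappa(P_{t_1,t_1'},\dots,P_{t_k,t_k'})\;R_v\;\kappa(Q_0).
\]
By Lemma~\ref{l:grammar} and~\eqref{eq:test}, the matrices of $L(N_0)$ vanish outside their upper left corner, and the corner entries are exactly the products
\[
\prod_{i=1}^k\iota_i\bigl([\sigma(t_i)]-[\sigma(t_i')]\bigr),\qquad\sigma\text{ reaching }v.
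\]
A skew field has no zero divisors. So by Lemmas~\ref{l:injective} and~\ref{l:embed}, such a product is zero iff $\sigma$ satisfies the disjunction. Theorem~\ref{t:zero} completes the proof.
\end{proof}

To pass from checking to inference, we use the observation from~\cite{SPS17} that a single run leaves only finitely many candidates. This yields our main result.

\begin{theorem}\label{t:main}
For every program, with arbitrary right-hand sides and with global and local variables, all inter-procedurally valid Herbrand equalities can be inferred. More precisely, for every reachable program point $v$ one can compute an idempotent substitution $\theta_v\colon\X\to\T_\Omega(\X)$ such that for all $t,t'\in\T_\Omega(\X)$,
\[
t\doteq t'\text{ is valid at }v\quad\Longleftrightarrow\quad\theta_v(t)=\theta_v(t').
\]
\end{theorem}

\begin{proof}
Unreachable points can be recognized, and at these all equalities are valid. For reachable $v$, compute one state $\sigma_v$ reaching $v$. If $\x\doteq t$ is valid at $v$, then $\sigma_v(t)=\sigma_v(\x)$, so $t$ is no larger than $\sigma_v(\x)$. Hence the set $E$ of all valid equalities of the form $\x\doteq t$ is finite, and it can be computed by Theorem~\ref{t:boolean}. As $\sigma_v$ unifies $E$, we can compute an idempotent most general unifier $\theta_v$ of $E$.

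Every state $\sigma$ reaching $v$ unifies $E$, so $\sigma\circ\theta_v=\sigma$. This proves the implication from right to left. For the converse, let $t\doteq t'$ be valid, and use induction on $t$. If one side is a variable, then up to symmetry the equality belongs to $E$. Otherwise $t$ and $t'$ have the same root operator, because $\sigma_v(t)=\sigma_v(t')$. The equalities between corresponding arguments are then valid, and the induction hypothesis applies to them.
\end{proof}

\section{Analysis of Computational Complexity}\label{s:complexity}

Lemma~\ref{l:compact} does not bound the size of certificates. We now give a quantitative argument for programs which are \emph{linearly recursive}, meaning that every path in a control flow graph contains at most one occurrence of a call edge. Call-free loops, mutual recursion and arbitrary assignments are allowed. Example~\ref{e:prog} becomes linearly recursive when the last call in $p$ is removed. For $k=1$, the construction of Lemma~\ref{l:plain} takes polynomial time and preserves linear recursion.

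Call a matrix grammar \emph{linear} if it has no product rules. Its \emph{outputs} are the $(0,0)$ entries of the matrices in $L(N_0)$.

\begin{lemma}\label{l:lingrammar}
Given a plain linearly recursive program, a point $v$ and an equality $t\doteq t'$, one can construct in polynomial time a linear grammar over $\A$ whose outputs are the polynomials $[\sigma(t)]-[\sigma(t')]$ for the states $\sigma$ reaching $v$. A derivation with $l$ rules describes a run with $O(l)$ steps.
\end{lemma}

\begin{proof}
For points $u,u'$ of the same procedure, let $S_{u,u'}$ describe the runs from $u$ to $u'$ in which all calls return. Let $U_u$ describe the runs from $u$ to $v$ in which calls may remain pending. The rules are
\[
\begin{array}{ll@{\qquad}l}
S_{u,u}\to I && \text{for each point }u,\\
S_{u,u'}\to S_{u'',u'}M_s, & U_u\to U_{u''}M_s & \text{for each assignment edge }(u,s,u''),\\
S_{u,u'}\to M_sS_{u,u''} && \text{for each assignment edge }(u'',s,u'),\\
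S_{u,u'}\to\HH(S_{s_p,r_p}), & U_u\to U_{s_p} & \text{for each call edge }(u,p(),u'),\\
& U_u\to S_{u,v} & \text{for each $u$ in the procedure of }v,
\end{array}
\]
together with $N_0\to P_{t,t'}U_{s_\main}Q_0$. Every derivation describes a run. Conversely, a path with at most one call is reduced to that call, or to the empty path, by removing assignments from its two ends. A path leading to a pending call contains no other call. So all runs are derived, and the claim follows from~\eqref{eq:test}.
\end{proof}

Fix a linear grammar over $\A$ with $\nu$ nonterminals and dimension $d$. Put $r=\nu d^2$, and let $c\ge1$ bound the degrees of the polynomials in its rules. We view $\A^r$ as the space of tuples of matrices indexed by nonterminals. A constant rule $N\to C$ gives the vector with component $C$ at $N$ and zeros elsewhere, which we denote by $C$ as well. A linear rule $\pi=(N\to\sum_jP_jN'Q_j)$ gives a map $\Phi_\pi\colon\A^r\to\A^r$. It applies the rule to component $N'$, stores the result in component $N$, and sets all other components to zero.

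For a sequence $w=\pi_1\cdots\pi_l$ of linear rules, let $\Phi_w=\Phi_{\pi_1}\cdots\Phi_{\pi_l}$. Let $e$ select the $(0,0)$ entry of component $N_0$. Then $e\Phi_wC$ is the output of the derivation $(w,C)$ if its rules fit together, and is zero otherwise.

\subsection{Short Counterexamples}

\begin{lemma}\label{l:degree}
Suppose that the grammar has a non-zero output. Choose $p=e\Phi_wC\ne0$ with $|w|$ minimal. Then $\deg p<24c^2r^2$.
\end{lemma}

\begin{proof}
Put $l=5cr^2$ and $\tau=2c(r+l)\le12c^2r^2$. We show that $\deg p<2\tau$. If $|w|<r+l$, then $\deg p\le2c|w|+c<\tau$. So assume $|w|\ge r+l$, and let $w_j$ be the prefix of $w$ of length $j$.

\textbf{Multiplications as shift operators.}
Take commuting indeterminates $\xi_{y,i}$ for $y\in\Sigma$ and $i\in\Z$. An \emph{array} is a map from $\Z\times\Z$ to $\Q[\xi]$. We identify $g=\sum_ug_uu\in\A$ with the array
\[
g[i,j]=\sum_{u\in\Sigma^*,\ |u|=j-i}g_u\;\xi_{u_1,i}\,\xi_{u_2,i+1}\cdots\xi_{u_{j-i},j-1},
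\]
where $u_h$ is the $h$th letter of $u$. Thus $g[i,j]\ne0$ iff a word of length $j-i$ occurs in $g$.

Let $K_0$ be the polynomial ring over $\Q$ in commuting indeterminates $\alpha_{y,h},\beta_{y,h}$ for $y\in\Sigma$ and $h\in\Z$, and let $K$ be its field of fractions. Let $\R=K[\lambda,\rho]$ be the skew polynomial ring with
\[
\lambda\alpha_{y,h}=\alpha_{y,h+1}\lambda,\qquad\rho\beta_{y,h}=\beta_{y,h+1}\rho,
\]
in which all other pairs of generators commute. It is obtained from a field by two skew polynomial extensions along automorphisms. Hence it is a Noetherian domain and has a skew field of fractions~\cite[Chapters 1 and 2]{MR01}. The subring $\R_0=K_0[\lambda,\rho]$ acts on arrays by
\begin{align*}
(\alpha_{y,h}g)[i,j]&=\xi_{y,i+h}\,g[i,j], & (\lambda g)[i,j]&=g[i+1,j],\\
(\beta_{y,h}g)[i,j]&=\xi_{y,j-1-h}\,g[i,j], & (\rho g)[i,j]&=g[i,j-1].
\end{align*}
On $\A$, left multiplication by a letter $y$ is the action of $\alpha_{y,0}\lambda$, and right multiplication by $y$ is the action of $\beta_{y,0}\rho$.

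Write elements of $\R_0$ with coefficients on the left. Such an element has \emph{width} at most $m$ if its degrees in $\lambda$ and in $\rho$ are at most $m$ and its coefficients involve only indices $0\le h<m$. Widths are subadditive under multiplication. Each $\Phi_\pi$ is given by an $r\times r$ matrix over $\R_0$ with entries of width at most $c$, and $e$ is a unit row. So for a sequence $u$ of rules, the row $e_u=e\Phi_u\in\R_0^r$ has width at most $c|u|$.

\textbf{A relation between prefixes.}
Let $V_j$ be the left span of the rows $e_u$ with $|u|\le j$ over the skew field of fractions of $\R$. Since $V_{j+1}=V_0+\sum_\pi V_j\Phi_\pi$, this chain increases strictly until it becomes constant. Thus $V=V_{r-1}$ contains all $e_u$. Choose a basis $b_1,\dots,b_{r'}$ of $V$ among the rows $e_u$ with $|u|<r$, where $r'\le r$. By Gaussian elimination, the projection onto some $r'$ coordinates is injective on $V$. Therefore the rows in $V\cap\R^r$ whose degrees in $\lambda$ and in $\rho$ are below $\tau$ form a left $K$-vector space of dimension at most $r'\tau^2$.

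The following rows have width below $\tau$ and lie in this space:
\begin{align}
&\lambda^m\rho^{m'}b_i && (0\le m,m'<\tau-cr,\quad 1\le i\le r'),\label{eq:fam1}\\
&\lambda^me_{w_j} && (0\le m<\tau/2,\quad r\le j<r+l).\label{eq:fam2}
\end{align}
Their number is
\[
r'(\tau-cr)^2+l\tau/2\;\ge\;r'\tau^2-2cr^2\tau+\tfrac52cr^2\tau\;>\;r'\tau^2,
\]
so they are linearly dependent over $K$. Their coordinates are polynomials in the $\alpha_{y,h},\beta_{y,h}$ with $0\le h<\tau$. Solving the linear system and clearing denominators gives a dependence whose coefficients are such polynomials too.

The rows~\eqref{eq:fam1} are independent, so some row~\eqref{eq:fam2} occurs in the dependence. Let $j$ be the greatest index that occurs. Since $j\ge r$, we obtain
\begin{equation}\label{eq:relation}
q\,e_{w_j}\in\sum_{|u|<j}\R_0\,e_u,\qquad\text{where }q=\sum_{i=0}^mq_i\lambda^i,\quad q_m\ne0,
\end{equation}
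and all $q_i\in K_0$ involve only indices $0\le h<\tau$.

\textbf{Bounding the degree.}
Write $w=w_jw'$ and apply~\eqref{eq:relation} to the vector $\Phi_{w'}C$. For $|u|<j$ we have $e_u\Phi_{w'}C=e\Phi_{uw'}C=0$ by the minimality of $w$. Hence $qp=0$.

Let $\mu=\deg p$, and consider the entry $[0,\mu+m]$ of $qp$. For $i<m$ we have $p[i,\mu+m]=0$. So this entry equals $\tilde q\cdot p[m,\mu+m]$, where $\tilde q$ results from $q_m$ by the substitution
\[
\alpha_{y,h}\mapsto\xi_{y,h},\qquad\beta_{y,h}\mapsto\xi_{y,\mu+m-1-h}\qquad(0\le h<\tau).
\]
Since $p[m,\mu+m]\ne0$, it follows that $\tilde q=0$. If $\mu\ge2\tau$, however, the substitution maps distinct indeterminates to distinct indeterminates, and then $\tilde q\ne0$. Thus $\mu<2\tau$.
\end{proof}

Once the letters are replaced by rational matrices, the usual dimension argument applies, as in~\cite{MS04}.

\begin{lemma}\label{l:span}
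Let $\eta\colon\A\to\Q^{m\times m}$ be an algebra homomorphism, given by the images of the letters. If $\eta(p)\ne0$ for some output $p$, then this holds for an output $e\Phi_wC$ with $|w|<rm^2$. Whether such an output exists can be decided in time polynomial in the sizes of the grammar and of $\eta$.
\end{lemma}

\begin{proof}
The vectors $\eta(\Phi_wC)$ lie in $\Q^{rm^2}$, on which each $\Phi_\pi$ induces a linear map. Their spans for $|w|\le j$ grow strictly with $j$ until they become constant. So the vectors with $|w|<rm^2$ span all of them. A basis is found by breadth-first search, retaining and extending a vector only if it is independent of those retained before. Each retained vector is obtained by fewer than $rm^2$ multiplications with explicit rational matrices, so it has polynomial bit size. It remains to test whether $e$ vanishes on the basis.
\end{proof}

\begin{lemma}\label{l:short}
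If the grammar has a non-zero output, then it has one of the form $e\Phi_wC$ with $|w|<576\,c^4r^5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:degree}, some output $p$ contains a word $u$ with $|u|<24c^2r^2$. Let $\eta(y)$ be the matrix with indices $0,\dots,|u|$ which has entry $1$ at $(i-1,i)$ whenever the $i$th letter of $u$ is $y$, and zeros elsewhere. The entry $(0,|u|)$ of $\eta(p)$ is the coefficient of $u$ in $p$. Apply Lemma~\ref{l:span} with $m=|u|+1\le24c^2r^2$.
\end{proof}

\subsection{A Polynomial-time Algorithm for Linearly Recursive Programs}

The homomorphism in the last proof depends on the unknown counterexample. It can be replaced by a fixed one, built from truncated iterated integrals. Up to the choice of parameters, the following lemma is the hitting-point construction of~\cite{OpenAI26,BLMSSS26}. We include a proof of the form we need, since it follows quickly from Lemma~\ref{l:nabla}.

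For $m\ge1$, let $\eta_m(y_i)$ be the operator $\phi\mapsto\int_0^z\phi(\zeta)(\zeta-i)^{-1}d\zeta$ on $\Q[[z]]/(z^m)$. Its $m\times m$ matrix can be computed in time polynomial in $m$ and $\gamma=|\Sigma|$.

\begin{lemma}\label{l:hit}
Let $V\subseteq\A$ be a $\Q$-subspace of dimension at most $b$ which is closed under left quotients, and let $m=\gamma b^2$. Then $\eta_m(p)\ne0$ for every non-zero $p\in V$.
\end{lemma}

\begin{proof}
Define a $\Q(z)$-linear map $\psi\colon\A(z)\to\Q((z))$ by $\psi(\epsilon)=1$ and $\psi(y_iw)=\int_0^z\psi(w)(\zeta)(\zeta-i)^{-1}d\zeta$. Then $\psi(\nabla h)=\psi(h)'$, and $\eta_m(p)$ maps $1$ to $\psi(p)$ modulo $z^m$.

Put $\omega=\prod_{i=1}^\gamma(z-i)$ and $\delta=\omega\nabla$. Since $V$ is closed under left quotients, $\delta^jp$ lies in the $\Q(z)$-span of $V$, and its coordinates in a $\Q$-basis of $V$ are polynomials of degree at most $j\gamma$. Moreover $\epsilon\in V$, as one sees by taking successive quotients of $p$ along one of its longest words.

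Let $l\le b$ be maximal such that $p,\delta p,\dots,\delta^{l-1}p$ are independent over $\Q(z)$. Their span is closed under $\nabla$, so it contains $\epsilon$ by Lemma~\ref{l:nabla}. Cramer's rule gives $\Delta\,\epsilon=\sum_{j<l}c_j\,\delta^jp$ with $c_j\in\Q[z]$. Here $\Delta$ is a non-zero $l\times l$ minor of the coordinate matrix, so $\deg\Delta\le\gamma b(b-1)/2$. Applying $\psi$ yields
\[
\Delta=\sum_{j<l}c_j\Bigl(\omega\frac{d}{dz}\Bigr)^j\psi(p).
\]
If $z^m$ divided $\psi(p)$, then $z^{m-b+1}$ would divide $\Delta$. This is impossible, since $m-b+1>\gamma b(b-1)/2$.
\end{proof}

\begin{theorem}\label{t:ptime}
Consider a linearly recursive program with arbitrary right-hand sides, a program point $v$, and an equality $t\doteq t'$.
\begin{enumerate}
\item If the equality is not valid at $v$, then it is violated by a run whose length is polynomial in the sizes of the program and the equality.
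\item Validity of the equality at $v$ is decidable in deterministic polynomial time.
\end{enumerate}
The signature and the set of variables are part of the input.
\end{theorem}

\begin{proof}
Make the program plain by Lemma~\ref{l:plain}, and construct the grammar of Lemma~\ref{l:lingrammar}. Its parameters $c$ and $r$ are polynomial. So (1) follows from Lemmas~\ref{l:injective} and~\ref{l:short}.

For (2), suppose that the equality is invalid, and let $\sigma$ be the final state of such a short violating run of the plain program. An assignment creates at most as many new subterms as its right-hand side has symbols. Hence we can compute in advance a polynomially bounded number $b$ such that $\sigma(t)$ and $\sigma(t')$ together have fewer than $b$ distinct subterms. The encodings of these subterms, together with $\epsilon$, span a space which is closed under left quotients and contains $[\sigma(t)]-[\sigma(t')]$. By Lemma~\ref{l:hit}, $\eta_m$ does not vanish at this output for $m=\gamma b^2$. If the equality is valid, all outputs are zero. Lemma~\ref{l:span}, applied to $\eta_m$, distinguishes the two cases in polynomial time.
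\end{proof}

\section{Conclusion}\label{s:conclusion}

We have shown that all valid Herbrand equalities of recursive programs can be inferred, which answers the question left open in~\cite{SPS17}. The proof turns runs into matrices over a free algebra and embeds this algebra into a skew field where two-sided linear equations are finitely generated and compose. It also decides positive Boolean combinations of equalities. For linear recursion, a counting argument gives short counterexamples and a polynomial-time test.

The complexity of the general problem remains open, and we do not know an elementary upper bound. A polynomial algorithm would also decide whether two non-linear tree straight-line programs generate the same tree, since these are evaluated by programs without branching. To our knowledge, no polynomial algorithm is known for that problem (see~\cite{Lohrey15}).

\appendix

\section{Guards}\label{a:guards}

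A \emph{guard} is an edge which can be passed only in states satisfying a condition. Equality guards make validity undecidable even without procedures, whereas for such programs disequality guards preserve decidability~\cite{MRS05}. With recursion, disequality guards cannot be admitted either. The reason is that they implement counters with resets, for which Schmitz and Zetzsche~\cite{SZ19} proved undecidability in the presence of a stack. We give a direct reduction in the same spirit.

\begin{theorem}
For programs with guards $\x\ne\y$, validity of a Herbrand equality is undecidable. This holds even for linearly recursive programs with global variables only, over one constant $a$ and one unary operator $g$.
\end{theorem}

\begin{proof}
Represent a counter with value $i\ge0$ by two variables with $\x=g^{i+1}(\y)$. It is reset by $\x\Let g(\y)$ and incremented by $\x\Let g(\x)$. It is decremented by $\y\Let g(\y)$ followed by the guard $\x\ne\y$, which blocks exactly if the value was zero.

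It is undecidable whether a two-counter machine, started with empty counters $c_1,c_2$, halts with empty counters~\cite{Minsky67}. Given such a machine, we use a third counter $b$. The procedure $\main$ resets all three counters and calls $p$. The procedure $p$ has two branches. The first increments $b$, calls $p$, and decrements $b$. The second simulates the machine and returns when it halts. In the simulation, every increment of $c_i$ is paired with a decrement of $b$, and every decrement of $c_i$ with an increment of $b$. The zero branch of a test may always be taken, and it resets $c_i$.

Suppose that the first branch is taken $m$ times before the simulation starts. Then $b+c_1+c_2$ starts at $m$, never increases, and decreases exactly when a non-zero counter is reset. Returning to $\main$ requires $m$ decrements of $b$. This succeeds iff every zero branch was taken correctly and the simulation ends with $c_1=c_2=0$. Conversely, every halting computation can be simulated if $m$ is large enough. So the end of $\main$ is reachable iff the machine halts with empty counters, and $a\doteq g(a)$ is valid there iff it does not.
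\end{proof}

\end{document}
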